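# A converse to topological T-duality for principal torus bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** T-dual torus bundles with H-flux have equivalent twisted K-theory over the base. We prove the converse. In rank at most two, any two pairs with equivalent twisted K-theory over the base are connected by T-dualities along circles and automorphisms of the torus. In every rank the same holds for T-dualisable pairs after multiplying by one trivial circle, and there is a complete criterion in ordinary cohomology. In every rank at least three, neither the extra circle nor dualisability can be dropped. This extends the classification of T-duals by Bunke–Rumpf–Schick and Dove–Schick to partners for which no Thom class, gerbe isomorphism or Poincaré condition is given.

## 1. Introduction

Throughout, $X$ is a connected CW complex and cohomology is integral. A *pair* $(E,G)$ of rank $n\ge1$ is a principal $T^n$-bundle $\pi\colon E\to X$ with a flux $G\in H^3(E)$. We represent $G$ by a gerbe, that is, a map to $K(\mathbb Z,3)$. We write $(E,G)\times T^k$ for $E\times T^k$ with the pulled-back flux.

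Two pairs $(E,G)$ and $(\hat E,\hat G)$ are *T-dual* if their gerbes are isomorphic on $E\times_X\hat E$ by an isomorphism which, in suitable trivialisations, is the Poincaré line bundle on each fibre. These data form a *triple*. A pair is *dualisable* if it has a T-dual.

### Known results

Topological T-duality began with [BEM] and [BS]. Bunke, Rumpf and Schick [BRS] proved the following classification.

* $(E,G)$ is dualisable if and only if $G$ lies in the Leray–Serre filtration step $\mathcal F^2H^3(E)$.
* If $c_i$ are the Chern classes of $E$, then those of a T-dual are determined exactly up to $\hat c_i\mapsto\hat c_i+\sum_jB_{ij}c_j$, with $B$ an antisymmetric integer matrix.

They also constructed an action of $O(n,n;\mathbb Z)$ on triples. Dove and Schick [DS] reformulated triples as Thom classes on the fibrewise join. They obtained the same classification without the global hypotheses on the flux made in [BRS].

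Baraglia [Ba] also removed those hypotheses and allowed monodromy. Non-classical duals are treated in [MR] and [NW], and equivariant circle bundles in [DS2].

T-duality implies an isomorphism in twisted K-theory. The best results in the opposite direction that I know are due to Echterhoff, Nest and Oyono-Oyono. They showed that a pair with fibrewise trivial flux is dualisable if and only if its bundle of K-groups is trivial [ENO1]. They also decided which noncommutative principal torus bundles are $\mathcal RKK$-trivial [ENO2]. They asked when two such bundles are $\mathcal RKK$-equivalent [ENO1, Question 1], and their answer is partial already in rank two. We study the homotopy-theoretic form of this question for pairs.

### New results

A flux defines a parametrised $KU$-module $KU^G$ over $E$ through the standard map $K(\mathbb Z,3)\to BGL_1KU$ [ABG1]. Put
$$\mathcal K(E,G)=\pi_*KU^G .$$
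This is a parametrised $KU$-module over $X$. Its fibre at $x$ is the twisted K-theory spectrum of $E_x$.

Two pairs are **K-equivalent** if $\mathcal K(E,G)\simeq\Sigma^d\mathcal K(E',G')$ over $X$ for some $d\in\mathbb Z$. No condition is imposed on the equivalence.

Two pairs of rank $n$ are **T-equivalent** if they are connected by finitely many isomorphisms and moves of the following kinds.

* *Reparametrisation:* compose the action with an automorphism of $T^n$.
* *Circle move:* replace $(E,G)$ by a pair with the same quotient $Y$ by the last circle, such that the two are T-dual as rank-one pairs over $Y$.

For dualisable pairs, the T-equivalence classes are exactly the $O(n,n;\mathbb Z)$-orbits (Proposition 4.1).

For a dualisable pair, choose a T-dual. Put $D=E\times_X\hat E$, and let $A\subset H^2(X)$ be the subgroup generated by all $c_i$ and $\hat c_i$.

**Theorem A.** *Let $(E,G)$ and $(E',G')$ have rank $n$, with $(E,G)$ dualisable. The following are equivalent.*

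1. *$(E,G)\times T^k$ and $(E',G')\times T^k$ are K-equivalent for some $k\ge0$.*
2. *$(E,G)\times S^1$ and $(E',G')\times S^1$ are K-equivalent.*
3. *$(E,G)\times S^1$ and $(E',G')\times S^1$ are T-equivalent.*
4. *$(E',G')$ is dualisable and, for some (equivalently, every) choice of T-duals, $A=A'$ and $G,G'$ have the same pullback to $H^3(D\times_XD')$.*

*For fixed $(E,G)$, the pairs satisfying these conditions form finitely many T-equivalence classes. They form a single class if the $2n$ classes $c_i,\hat c_i$ are linearly independent.*

**Theorem B.** *Two pairs of rank $n\le2$, dualisable or not, are K-equivalent if and only if they are T-equivalent.*

To single out the T-duals themselves, call a morphism $\mathcal K(E,G)\to\Sigma^{-n}\mathcal K(\hat E,\hat G)$ *of Fourier type* if it has the following property. Over one point, in some trivialisations of the bundles and fluxes, it induces the Fourier–Mukai transform $K^*(T^n)\to K^{*-n}(T^n)$ whose kernel is the Poincaré bundle.

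**Theorem C.** *Two pairs are T-dual if and only if there is a morphism of Fourier type between them.*

**Theorem D (sharpness).** *Let $n\ge3$.*

1. *For every $r\ge1$ there is a finite 2-complex carrying $2^{r-1}$ pairs of rank $n$ with zero flux that are K-equivalent and pairwise not T-equivalent.*
2. *There are non-dualisable K-equivalent pairs of rank $n$ that do not become T-equivalent after multiplying by any torus.*

These results strengthen the classification in [DS] in two steps. By Theorem C, its existence and uniqueness statements remain true when the Thom class is replaced by a map of K-theories prescribed on a single fibre. Theorems A and B remove the fibre condition too. Every pair K-equivalent to a dualisable pair is dualisable, and its Chern classes satisfy
$$(c',0;\hat c',0)=\gamma\,(c,0;\hat c,0)\qquad\text{for some }\gamma\in O(n+1,n+1;\mathbb Z).$$
The same $\gamma$ can be chosen to match the fluxes as well.

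For $n\ge3$, Theorem A determines unstabilised K-equivalence up to a finite ambiguity. Non-dualisable pairs of rank at least three are not classified here.

The main new step is a reconstruction of a triple from a parametrised $KU$-module (§5). The question is modelled on the Orlov–Polishchuk criterion for derived equivalence of abelian varieties [Or, Po]. Viewing the cohomology of a torus as a spinor module is a familiar idea; see [GLO]. The lattice argument in §3 is Eichler's [Ei]. The link between T-duality and Atiyah duality used in §8 appears in [We].

## 2. Background

A *lattice* is a finitely generated free abelian group with an integral quadratic form $q$, possibly degenerate. Write $\langle v,w\rangle=q(v+w)-q(v)-q(w)$. A *hyperbolic pair* $(e,\hat e)$ satisfies $q(e)=q(\hat e)=0$ and $\langle e,\hat e\rangle=1$.

Let $V_n$ be spanned by $n$ mutually orthogonal hyperbolic pairs $(e_i,\hat e_i)$, so that $O(V_n)=O(n,n;\mathbb Z)$. This group contains $GL_n(\mathbb Z)$, acting on the $e_i$ and dually on the $\hat e_i$. It also contains the swap $\sigma$ of $e_n$ and $\hat e_n$.

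We use the following published facts.

**(F1)** [Wh, EM] $H^4(K(\Pi,2);C)$ is the group of quadratic maps $\Pi\to C$. The first $k$-invariant of a simply connected space is the quadratic map $\pi_2\to\pi_3$, $a\mapsto a\circ\eta$, where $\eta$ is the Hopf map.

For a lattice $V$, let $R_V$ be the homotopy fibre of $q\colon K(V,2)\to K(\mathbb Z,4)$. Then
$$\pi_2R_V=V,\qquad \pi_3R_V=\mathbb Z\iota,\qquad v\circ\eta=q(v)\iota .$$
A map $f\colon X\to R_V$ has a class $c(f)\in H^2(X;V)$. Put $R_n=R_{V_n}$, and in this case write $c(f)=\sum (c_ie_i+\hat c_i\hat e_i)$.

**(F2)** [BRS, §2; DS] The space $R_n$ classifies triples of rank $n$, and the two bundles have Chern classes $c_i$ and $\hat c_i$. Both fluxes lie in $\mathcal F^2H^3$. Their leading terms in $E_\infty^{2,1}$ are $\sum y_i\otimes\hat c_i$ and $\sum\hat y_i\otimes c_i$, where $y_i,\hat y_i$ generate $H^1$ of the fibres.

Let $(\mathbf E,\mathbf G)$ be the first pair of the universal triple, and put $P(f)=f^*(\mathbf E,\mathbf G)$. The dualisable pairs are exactly the pairs $P(f)$.

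**(F3)** [BRS, §2] Pairs are classified by $ET^n\times_{T^n}\mathrm{Map}(T^n,K(\mathbb Z,3))$. Let $\mathcal P_n$ be the component of fibrewise trivial fluxes, so that $\pi_1\mathcal P_n=H^2(T^n)$. The map $R_n\to\mathcal P_n$ classifying $(\mathbf E,\mathbf G)$ is equivalent to the universal covering.

**(F4)** [BS] A rank-one pair has a T-dual, unique up to isomorphism, whose Chern class is the fibre integral of the flux. The T-duality transformation is an isomorphism in twisted K-theory.

This transformation is a composite of pullback, a twist isomorphism and fibre integration. It is therefore a map of parametrised modules [ABG2], and it is an equivalence on each fibre. For a circle move, push this equivalence forward along $Y\to X$. Reparametrisation does not change $\mathcal K$. Hence
$$\text{T-equivalent pairs are K-equivalent.}\tag{2.1}$$

**(F5)** [Se, Ch. V] An even unimodular lattice of signature $(k,k)$ is isometric to $V_k$. Consequently, every isometric embedding $V_n\to V_m$ is the standard one followed by an element of $O(V_m)$.

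To fix signs, let $\eta\colon S^3\to S^2$ be the circle bundle whose Chern class is the generator $z\in H^2(S^2)$. Orient $S^3$ by the class with leading term $y\otimes z$.

## 3. Cancellation

**Lemma 3.1.** *Let $Y$ be simply connected, with $\pi_2Y$ finitely generated and free. Taking induced maps gives a bijection from $[Y,R_V]$ to the set of pairs of homomorphisms $\alpha\colon\pi_2Y\to V$, $t\colon\pi_3Y\to\mathbb Z$ satisfying $q(\alpha(a))=t(a\circ\eta)$.*

*Proof.* The equation is necessary by naturality. By (F1), it says that $\alpha$ and $t$ are compatible with the $k$-invariants. So they are realised by a map from the third Postnikov stage of $Y$.

Two maps with the same $\alpha$ agree in $K(V,2)$, so they differ by the action of some $h\in H^3(Y)$. Their maps $t$ differ by the composite of $h$ with the Hurewicz map. Now $\pi_3Y\to H_3Y$ is onto, and $H^3(Y)=\mathrm{Hom}(H_3Y,\mathbb Z)$ because $H_2Y$ is free. So equality of the maps $t$ forces $h=0$. ∎

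Thus an isometric embedding $i\colon V\to W$ induces a unique homotopy class $R_i\colon R_V\to R_W$ fixing $\iota$, functorially in $i$. We write $i_*f=R_i\circ f$, and abbreviate $\gamma_*f$ to $\gamma f$ for $\gamma\in O(V)$. For the standard embedding $V_n\to V_{n+k}$ we write $f\oplus0_k$.

For $f\in[X,R_V]$, let $A(f)$ be the image and $N(f)$ the kernel of
$$V\to H^2(X),\qquad v\mapsto\langle v,c(f)\rangle .$$

**Lemma 3.2.** *Let $W=V\perp U$ with $U$ unimodular. Then $[X,R_V]\to[X,R_W]$ is injective, with image $\{F: U\subset N(F)\}$.*

*Proof.* Use the fibre sequence
$$\mathrm{Map}(X,R_V)\to\mathrm{Map}(X,K(V,2))\to\mathrm{Map}(X,K(\mathbb Z,4)).$$
A class $c\in H^2(X;V)$ is of the form $c(f)$ exactly when $q(c)=0$. The group $H^3(X)$ then acts transitively on the possible $f$, and the stabiliser is the image of the induced map on $\pi_1$.

For $a\in H^1(X;V)$ and the generator $y\in H^1(S^1)$, we have $q(c+ay)=q(c)+\langle c,a\rangle y$ on $X\times S^1$. So the stabiliser is the subgroup $A(f)\cdot H^1(X)$.

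The map $[X,R_V]\to[X,R_W]$ is $H^3(X)$-equivariant and preserves $A(f)$. It is therefore bijective over each $c\in H^2(X;V)$. Finally, $c(F)$ lies in $H^2(X;V)$ exactly when $U\subset N(F)$. ∎

For a hyperbolic pair $(e,\hat e)$ and a vector $a$ orthogonal to both, the *Eichler transformation* is the isometry
$$\varepsilon_{e,a}(w)=w+\langle w,e\rangle a-\langle w,a\rangle e-q(a)\langle w,e\rangle e .$$
It satisfies $\varepsilon_{e,a}\varepsilon_{e,b}=\varepsilon_{e,a+b}$.

**Lemma 3.3.** *If $F\in[X,R_W]$ and $e,\hat e,a\in N(F)$, then $\varepsilon_{e,a}F=F$.*

*Proof.* Let $V=\{e,\hat e\}^\perp$, with inclusion $i$. By Lemma 3.2, $F=i_*f$ for some $f$. Both $i$ and $\varepsilon_{e,a}i$ factor through $V\perp\mathbb Ze$, as $v\mapsto v$ and $v\mapsto v-\langle v,a\rangle e$.

We have $R_{V\perp\mathbb Ze}=R_V\times K(\mathbb Z,2)$. By Lemma 3.1, the two embeddings send $f$ to $(f,0)$ and $(f,-\langle a,c(f)\rangle)$. These agree because $a\in N(F)$. ∎

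**Lemma 3.4 (Eichler).** *Let $N$ be a lattice containing orthogonal hyperbolic pairs $(e_1,\hat e_1)$ and $(e_2,\hat e_2)$. The group generated by all $\varepsilon_{e_1,a}$ and $\varepsilon_{\hat e_1,a}$, with $a\perp e_1,\hat e_1$, acts transitively on the hyperbolic pairs of $N$.*

*Proof.* Let $(u,\hat u)$ be a hyperbolic pair. Write the component of $u$ in the two given planes as $x_1e_1+\hat x_1\hat e_1+x_2e_2+\hat x_2\hat e_2$. The four transformations with $a\in\{e_2,\hat e_2\}$ act on
$$\begin{pmatrix}x_2&-x_1\\ \hat x_1&\hat x_2\end{pmatrix}$$
by the four elementary row and column operations. By the Euclidean algorithm we can make this matrix diagonal. Then $u\perp e_1,\hat e_1$.

Since $\langle u,\hat u\rangle=1$, there is $a\perp e_1,\hat e_1$ with $\langle u,a\rangle=-1$. Then $\varepsilon_{e_1,a}u=u+e_1$ and $\varepsilon_{\hat e_1,-u}(u+e_1)=e_1$. So we may assume $u=e_1$.

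Now $\hat u=\hat e_1+b-q(b)e_1$ for some $b\perp e_1,\hat e_1$. The map $\varepsilon_{e_1,-b}$ fixes $e_1$ and sends $\hat u$ to $\hat e_1$. ∎

This also gives the classical fact that
$$O(V_n)\text{ is generated by }GL_n(\mathbb Z)\text{ and }\sigma.\tag{3.1}$$
Indeed, the subgroup they generate contains every swap $e_i\leftrightarrow\hat e_i$ and the elementary matrices $\varepsilon_{e_i,\hat e_j}$, $i\neq j$. For $n\ge2$ it therefore contains the group of Lemma 3.4. Induction reduces the claim to $O(V_1)=\{\pm1,\pm\sigma\}$.

**Proposition 3.5.** *Let $f,f'\in[X,R_n]$. If $f\oplus0_k$ and $f'\oplus0_k$ lie in one $O(V_{n+k})$-orbit for some $k\ge0$, then this holds for $k=1$.*

*Proof.* The cases $k\le1$ are clear. Let $k\ge2$, and put $F=f\oplus0_k=\gamma(f'\oplus0_k)$. The lattice $N(F)$ contains the last two standard hyperbolic pairs. It also contains the image under $\gamma$ of the last one.

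By Lemmas 3.3 and 3.4, there is a product $\delta\in O(V_{n+k})$ of Eichler transformations such that $\delta F=F$ and $\delta\gamma$ fixes the last pair. Write $\delta\gamma=\gamma_0\oplus1$. Lemma 3.2 gives $f\oplus0_{k-1}=\gamma_0(f'\oplus0_{k-1})$. Now induct. ∎

**Proposition 3.6.** *Fix $f\in[X,R_n]$. The $f'$ with $f'\oplus0_1\in O(V_{n+1})(f\oplus0_1)$ form finitely many $O(V_n)$-orbits. They form one orbit if $N(f)=0$.*

*Proof.* Put $W=V_{n+1}$, $F=f\oplus0_1$ and $N=N(F)$. Let $\Gamma\subset O(W)$ be the stabiliser of $F$.

If $\gamma(f'\oplus0_1)=F$, then $\gamma(e_{n+1},\hat e_{n+1})$ is a hyperbolic pair in $N$. If $N(f)=0$, then $\gamma$ preserves the last plane, and Lemma 3.2 gives $f'\in O(V_n)f$. In general, Lemma 3.2 shows that the $\Gamma$-orbit of this hyperbolic pair determines the $O(V_n)$-orbit of $f'$. So it suffices to show that $\Gamma$ has finitely many orbits on the hyperbolic pairs of $N$.

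*Step 1: $\Gamma$ has finite index in the stabiliser of $c(F)$.* Decompose $A(F)$ into cyclic groups. Let $Y$ be the product of one $K(\mathbb Z,2)$ for each infinite summand and one $K(\mathbb Z/m,1)$ for each summand of order $m$. A class of order $m$ is a Bockstein, so there is a map $X\to Y$ inducing an isomorphism $H^2(Y)\to A(F)$. The group $H^3(Y)$ is finite.

The class $c(F)$ comes from a unique $c_Y\in H^2(Y;W)$, which has the same stabiliser. Let $Z$ be the homotopy pullback of $Y\to K(W,2)\leftarrow R_W$. Then $F$ factors through the projection $F_Z\colon Z\to R_W$.

If $\gamma$ fixes $c_Y$, then $\gamma F_Z=F_Z+h$ for some $h\in H^3(Z)$. Since $\gamma$ fixes $\iota$, the class $h$ vanishes on the fibre $K(\mathbb Z,3)$ of $Z\to Y$. Hence it comes from $H^3(Y)$. So there are only finitely many possible $\gamma F$.

*Step 2: removing the radical.* Write $N=N_1\perp N_0$, with $N_0$ the radical and $N_1$ nondegenerate. Every hyperbolic pair in $N$ has the form $(u+r,\hat u+\hat r)$, with $(u,\hat u)$ a hyperbolic pair in $N_1$ and $r,\hat r\in N_0$. It is the image of $(u,\hat u)$ under $\varepsilon_{u,\hat r}\varepsilon_{\hat u,r}$, which lies in $\Gamma$ by Lemma 3.3.

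*Step 3: pairs in $N_1$.* There are finitely many isometry classes of lattices of given rank and nonzero determinant [Ca, Ch. 9]. Applying this to orthogonal complements shows that $O(N_1)$ has finitely many orbits on hyperbolic pairs.

Choose $m>0$ with $mW\subset N_1\oplus N_1^\perp$. Let $\delta\in O(N_1)$ be congruent to $1$ modulo $m$. Extending it by the identity on $N_1^\perp$ gives an isometry of $W$ with $(\delta-1)W\subset N_1$. Hence $\langle\delta w,c(F)\rangle=\langle w,c(F)\rangle$ for all $w\in W$. As $W$ is unimodular, $\delta$ fixes $c(F)$.

By Step 1, a finite-index subgroup of $O(N_1)$ is therefore induced by elements of $\Gamma$. Together with Step 2, this proves the claim. ∎

## 4. Orbits and pairs

The next statement translates the action of [BRS] into moves.

**Proposition 4.1.** *We have $P(f\oplus0_1)\cong P(f)\times S^1$. The map $P$ induces a bijection from the $O(V_n)$-orbits in $[X,R_n]$ to the T-equivalence classes of dualisable pairs.*

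*Proof.* The form $q$ vanishes on the span of the $\hat e_i$, so $\mathbf E\simeq K(\mathbb Z^n,2)\times K(\mathbb Z,3)$. A class in $H^3(\mathbf E)$ is therefore determined by its value on $\iota\in\pi_3\mathbf E=\pi_3R_n$.

Pull back along $v=e_1+\hat e_1\colon S^2\to R_n$. The total space is $S^3\times T^{n-1}$, and by (F2) the flux restricts to the orientation class of $S^3$. Since $v\circ\eta=\iota$, we get
$$\mathbf G(\iota)=1.\tag{4.1}$$

It suffices to check each of the next three claims for $f=\mathrm{id}$.

*For $\gamma\in GL_n(\mathbb Z)$, the pair $P(\gamma f)$ is the corresponding reparametrisation of $P(f)$.* The Chern classes identify the bundles, and (4.1) identifies the fluxes.

*The pairs $P(f)$ and $P(\sigma f)$ differ by a circle move.* On $\mathbf Y=\mathbf E/S^1$ we have $c_n\hat c_n=0$. By (F2), there is a rank-one triple over $\mathbf Y$ with total spaces $\mathbf E$ and $R_\sigma^*\mathbf E$. Pulling back along $e_n+\hat e_n\in\pi_2\mathbf Y$ shows, as above, that both of its fluxes take the value $1$ on $\iota$. So they are $\mathbf G$ and $R_\sigma^*\mathbf G$.

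*We have $P(f\oplus0_1)\cong P(f)\times S^1$.* The total space is $\mathbf E\times S^1$. By the previous claim and (F4), the integral of the flux over the last circle is $\hat c_{n+1}=0$. So the flux is pulled back from $\mathbf E$, and (4.1) identifies it.

By (3.1), the pairs coming from one orbit are T-equivalent.

Conversely, suppose $P(f)\cong P(f')$. By (F3), $f'\simeq\tau f$ for a deck transformation $\tau$ of $R_n\to\mathcal P_n$. Since $\tau$ preserves the universal pair, it fixes $\iota$ by (4.1). By Lemma 3.1 it is homotopic to some $R_\gamma$. So $f$ and $f'$ lie in one orbit.

It remains to consider a pair obtained from $P(f)$ by a circle move. By uniqueness in (F4), it is homeomorphic over $X$ to $P(\sigma f)$, compatibly with the fluxes. The inclusion of $T^n\rtimes GL_n(\mathbb Z)$ into the space of homotopy self-equivalences of $T^n$ is a weak equivalence. So this homeomorphism is fibre homotopic to a fibrewise affine isomorphism, whose linear part is constant. The new pair is therefore isomorphic to $P(\gamma\sigma f)$ for some $\gamma\in GL_n(\mathbb Z)$. ∎

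## 5. Reconstructing a triple from K-theory

Let $M$ be a $KU$-module whose homotopy is finitely generated and free over $\pi_*KU$. Put $S_j=\pi_jM$ for $j=0,1$, and $S=S_0\oplus S_1$. Then $\pi_0\mathrm{Aut}(M)=GL(S_0)\times GL(S_1)$. Let $B(M)$ be the universal cover of $B\mathrm{Aut}(M)$.

**Lemma 5.1.** *There are identifications*
$$\pi_2B(M)=\mathrm{End}^{\rm odd}(S),\qquad\pi_3B(M)=\mathrm{End}^{\rm even}(S),$$
*compatible with equivalences and direct sums, with the following properties.*

1. *$\xi\circ\eta=\xi^2$ for every $\xi\in\pi_2B(M)$.*
2. *If $\kappa\colon R_n\to B(M)$ classifies $\Sigma^d\mathcal K(\mathbf E,\mathbf G)$, then $\kappa_*\iota=\mathrm{id}_S$.*

*Proof.* For $j\ge2$ we have $\pi_jB(M)=\pi_{j-1}\mathrm{End}(M)$. By freeness, $\pi_*\mathrm{End}(M)=\mathrm{End}_{\pi_*KU}(\pi_*M)$.

The Whitehead square $[\xi,\xi]=\pm2\,\xi\circ\eta$ is, up to sign, the Samelson square in $\mathrm{Aut}(M)$. To compute it, let $a,b\in\mathrm{End}(M)^0(S^1\times S^1)$ be the pullbacks of $\xi$ along the two projections. Then $a^2=b^2=0$, and $ab=-ba$ is $\pm\xi^2$ times the top class. The commutator of the units $1+a$ and $1+b$ is
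$$(1+a)(1+b)(1-a)(1-b)=1+2ab .$$
Since $\pi_3B(M)$ is torsion-free, $\xi\circ\eta=\pm\xi^2$, with a sign independent of $M$ and $\xi$. Absorb this sign into the identification $\pi_3B(M)=\pi_2\mathrm{End}(M)$.

The map $K(\mathbb Z,3)\to BGL_1KU$ sends the generator of $\pi_3$ to a generator $\beta$ of $\pi_2KU$. Pass to $\mathbb Z/2$-gradings by setting this $\beta$ equal to $1$. This gives the identifications and (1).

By (4.1), $P(\iota)$ is $S^3\times T^n$, with flux pulled back from the generator $h$ of $H^3(S^3)$. So $\kappa\circ\iota$ classifies $KU^h\otimes_{KU}M$. This represents $\beta\cdot\mathrm{id}$, which proves (2). ∎

For a finitely generated free abelian group $\Lambda$, put $\mathsf H(\Lambda)=\Lambda\oplus\Lambda^*$, with $q(a,\varphi)=\varphi(a)$. It is isometric to $V_{\operatorname{rank}\Lambda}$.

Choose $j\in\mathbb Z/2$, a vector $s\in S_j$ and a functional $s^*\in S_j^*$ with $s^*(s)=1$. Define
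$$\alpha\colon\pi_2B(M)\to\mathsf H(S_{j+1}),\quad \alpha(\xi)=(\xi s,\;s^*\circ\xi),$$
$$t\colon\pi_3B(M)\to\mathbb Z,\quad t(\zeta)=s^*(\zeta s).$$
By Lemma 5.1(1),
$$q(\alpha(\xi))=s^*(\xi^2s)=t(\xi\circ\eta).$$
So Lemma 3.1 gives a unique homotopy class
$$\rho\colon B(M)\to R_{\mathsf H(S_{j+1})}$$
inducing $\alpha$ and $t$.

Fix $x_0\in X$. Call a parametrised $KU$-module $\mathcal L$ over $X$ *tame* if its fibre $M$ at $x_0$ is as above and $\pi_1X$ acts trivially on $S$. Its based classifying map then lifts uniquely to $B(M)$. Composing with $\rho$ gives a class
$$\rho(\mathcal L;s,s^*)\in[X,R_{\mathsf H(S_{j+1})}].$$

This construction has three properties.

* **(R1)** It is natural for equivalences of parametrised modules.
* **(R2)** If $\mathcal L'$ is tame and $s^*$ is extended by zero, then $\rho(\mathcal L\oplus\mathcal L';s,s^*)$ is the image of $\rho(\mathcal L;s,s^*)$ under $\mathsf H(S_{j+1})\subset\mathsf H(S_{j+1}\oplus S'_{j+1})$.
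* **(R3)** The module $\mathcal L=\Sigma^d\mathcal K(P(f))$ is tame, and $\rho(\mathcal L;s,s^*)=i_*f$ for an isometric embedding $i\colon V_n\to\mathsf H(S_{j+1})$.

For (R1) and (R2), the two maps being compared are defined on $B(M)$ and on $B(M)\times B(M')$ respectively. They agree on $\pi_2$ and $\pi_3$ by the formulas for $\alpha$ and $t$, so Lemma 3.1 applies.

For (R3), base $R_n$ at $f(x_0)$. The module $\mathcal L$ is classified by $\kappa f$. By Lemma 5.1(2), $\rho\kappa$ fixes $\iota$. Hence $\rho\kappa\simeq R_i$ with $i=\alpha\kappa_*$. This map preserves $q$, so it is injective.

**Proposition 5.2.** *Let $f,f'\in[X,R_n]$. Suppose $\mathcal K(P(f))$ and $\Sigma^d\mathcal K(P(f'))$ have a common nonzero direct summand. Then $f\oplus0_l$ and $f'\oplus0_l$ lie in one orbit, where $l=2^{n-1}-n$.*

*Proof.* The common summand $\mathcal N$ is tame and has nonzero fibre. Choose $j,s,s^*$ for it.

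For each of the two ambient modules, the group $S_{j+1}$ has rank $2^{n-1}$ and contains $S_{j+1}(\mathcal N)$ as a given summand. The two complements are free of equal rank, so we may identify them. By (R1) and (R2), the two ambient modules then have the same invariant $\rho$.

By (R3), $i_*f=i'_*f'$ for two isometric embeddings $i,i'\colon V_n\to V_{2^{n-1}}$. Apply (F5). ∎

The monodromy part of the next lemma is the criterion of [ENO1].

**Lemma 5.3.** *Under condition (1) of Theorem A, $(E',G')$ is dualisable.*

*Proof.* Multiplying a pair by $T^k$ replaces $\mathcal K$ by a sum of $2^k$ shifts of itself. So $K^*(E'_{x_0},G')$ has total rank $2^n$, and $\pi_1X$ acts trivially on it.

In the rational Atiyah–Hirzebruch spectral sequence of the fibre, $d_3(1)=\pm G'|_{E'_{x_0}}$ [AS]. The rank forces this class to vanish. Since $H^3(T^n)$ is torsion-free, the pair is classified by a map to $\mathcal P_n$.

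An element $\ell\in\pi_1\mathcal P_n=H^2(T^n)$ acts on $K^*(T^n)$ by multiplication with the line bundle of class $\pm\ell$. This action is faithful. Hence $\pi_1X\to\pi_1\mathcal P_n$ is trivial, and the classifying map lifts to $R_n$ by (F3). ∎

## 6. Proof of Theorem A

The implication (3)⇒(2) is (2.1), and (2)⇒(1) is trivial.

**(1)⇒(3).** By Lemma 5.3, the pairs are $P(f)$ and $P(f')$ for some $f,f'$. Apply Proposition 5.2 to $f\oplus0_k$ and $f'\oplus0_k$. Proposition 3.5 then shows that $f\oplus0_1$ and $f'\oplus0_1$ lie in one orbit. Proposition 4.1 gives (3).

To treat (4), let $\mathbf D\to R_n$ be the fibre product of the two universal bundles. It is the 2-connected cover $K(\mathbb Z,3)$ of $R_n$. By (4.1), the pullback of $\mathbf G$ is its fundamental class. Write $D(f)=f^*(\mathbf D,\mathbf G)$, a pair of rank $2n$.

**(3)⇒(4), for every choice of T-duals.** Both pairs are dualisable by Lemma 5.3. Let $f,f'$ classify the chosen triples. By Proposition 4.1, $f\oplus0_1$ and $f'\oplus0_1$ lie in one orbit.

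We have $H^3(\mathbf D\times T^{2n})=H^3(\mathbf D)\oplus H^3(T^{2n})$, and $\mathbf G$ vanishes on the torus fibres. So the action map and the projection $\mathbf D\times T^{2n}\to\mathbf D$ pull $\mathbf G$ back to the same class.

Let $Z\to X$ be any map that kills $A(f)$. It lifts to $D(f)$, and any two lifts differ by a map to $T^{2n}$. The pullback $G_Z(f)\in H^3(Z)$ of the flux is therefore independent of the lift.

For an isometric embedding $i\colon V_n\to V_m$ we have $A(i_*f)=A(f)$. We also have $G_Z(i_*f)=G_Z(f)$, because $R_i$ lifts to the 2-connected covers and preserves their fundamental classes. Thus $A(f)=A(f')$ and $G_Z(f)=G_Z(f')$. Taking $Z=D\times_XD'$ gives (4).

**(4), for one choice, ⇒(1).** The pair $(\mathbf D,\mathbf G)$ has fibrewise trivial flux and a simply connected base. By (F3), it is $P(\psi)$ for some $\psi\colon R_n\to R_{2n}$. By (4.1), $\psi$ fixes $\iota$, so it is induced by an isometric embedding. By (F5) and Proposition 4.1,
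$$D(f)\text{ is T-equivalent to }P(f)\times T^n.\tag{6.1}$$

Since $A=A'$, the space $Z=D\times_XD'$ is a trivial $T^{2n}$-bundle over both $D$ and $D'$. Since the fluxes agree on $Z$, the pairs $D(f)\times T^{2n}$ and $D(f')\times T^{2n}$ are homeomorphic over $X$, compatibly with the fluxes. So they have equivalent $\mathcal K$. By (6.1) and (2.1), condition (1) holds with $k=3n$.

The last two assertions of the theorem follow from Propositions 3.6 and 4.1. ∎

## 7. Proof of Theorem B

One direction is (2.1). For the other, suppose the pairs are K-equivalent.

If one of them is dualisable, both are, by Lemma 5.3. For $n\le2$ we have $2^{n-1}=n$. So Propositions 5.2 and 4.1 show that they are T-equivalent.

Now suppose neither is dualisable. Then $n=2$ by (F4). We show that the pairs are isomorphic after a reparametrisation.

**Lemma 7.1.** *A based self-map of $\mathcal P_2$ that induces the identity on all homotopy groups is homotopic to the identity.*

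*Proof.* Since $\pi_1\mathcal P_2=\mathbb Z$, we may regard $\mathcal P_2$ as a fibration over $S^1$ with fibre $R_2$. The given map can be deformed to a based map over $S^1$. By Lemma 3.1, its restriction to the fibre lies in the identity component $\mathcal M$ of $\mathrm{Map}(R_2,R_2)$.

Thus the given map and the identity are sections of one fibration over $S^1$ with fibre $\mathcal M$. It suffices to show that $\pi_1\mathcal M=0$. The fibre sequence in Lemma 3.2 gives an exact sequence
$$H^0(R_2;V_2)\to H^2(R_2)\to\pi_1\mathcal M\to H^1(R_2;V_2)=0 .$$
The first map is $v\mapsto\langle v,c\rangle$, because $q(c+vz)=q(c)+\langle v,c\rangle z$ on $R_2\times S^2$. It is onto because $V_2$ is unimodular. ∎

Since $H^3(T^2)=0$, the two pairs have based classifying maps $\phi,\phi'\colon X\to\mathcal P_2$. Both are nontrivial on $\pi_1$, by (F3).

Let $M$ be the K-theory spectrum of $T^2$, and let $\kappa\colon\mathcal P_2\to B\mathrm{Aut}(M)$ classify $\mathcal K$ of the universal pair. Here $S_0=\mathbb Z1\oplus\mathbb Z\omega$ and $S_1=H^1(T^2)$. A generator of $\pi_1\mathcal P_2$ acts by multiplication $u$ with the line bundle $1+\omega$. This fixes $\omega$ and is the identity on $S_1$.

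*Normalising the equivalence.* Both monodromies are nontrivial on $S_0$ and trivial on $S_1$. So the K-equivalence has even degree, and by periodicity we may take the degree to be $0$. Let $g=(g_0,g_1)$ be its map on the fibre. Then $\kappa\phi'\simeq g_\#\kappa\phi$ as based maps, where $g_\#$ is induced by conjugation with $g$.

The map $g_0$ conjugates a nontrivial power of $u$ to another one, so it preserves $\mathbb Z\omega$. We may make three kinds of change:

* replace $g$ by $-g$;
* change the trivialisation of $G'$ on the fibre, which multiplies $g$ by a power of $u$;
* reparametrise $E'$, which multiplies $g_1$ by any $\gamma\in GL_2(\mathbb Z)$ and $g_0$ by $\mathrm{diag}(1,\det\gamma)$.

So we may assume that $g_0=1$ and $g_1=\mathrm{diag}(1,\pm1)$.

Let $B_u$ be the covering of $B\mathrm{Aut}(M)$ with fundamental group $\langle u\rangle\cong\mathbb Z$. Since $g$ commutes with $u$, the maps $\kappa$ and $g_\#$ and the based homotopy above all lift to $B_u$.

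*Constructing a retraction.* Let $s\in S_1$ be the first basis vector and $s^*$ the first coordinate. Both are fixed by $u$ and by $g$. Hence $t$ is invariant under conjugation by $u$ and by $g$, and
$$\alpha(g\xi g^{-1})=\alpha(\xi),\qquad\alpha(u\xi u^{-1})=\mathsf H(u)\,\alpha(\xi).\tag{7.1}$$
Here $\mathsf H(u)$ is the isometry of $\mathsf H(S_0)$ induced by $u$.

The embedding $i=\alpha\kappa_*\colon V_2\to\mathsf H(S_0)$ is an isomorphism, since both lattices are unimodular of rank four. Put $r=R_{i^{-1}}\rho\colon B(M)\to R_2$. Then $r_*\kappa_*$ is the identity on $\pi_2$ and $\pi_3$.

The map $\kappa_*$ is $\pi_1$-equivariant. So by (7.1), $i^{-1}\mathsf H(u)i$ is the action of the generator of $\pi_1\mathcal P_2$ on $V_2$. It follows that $r_*$ is equivariant on $\pi_2$. It is also equivariant on $\pi_3$, since $t$ is invariant and deck transformations fix $\iota$.

By Lemma 3.1, $r$ commutes up to homotopy with the generating deck transformations. Their mapping tori are equivalent to $B_u$ and $\mathcal P_2$. So $r$ extends to a based map $\bar r\colon B_u\to\mathcal P_2$ that is inverse to $\kappa$ on $\pi_1$.

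By (7.1) and the invariance of $t$, both $\bar r\kappa$ and $\bar rg_\#\kappa$ induce the identity on all homotopy groups. Lemma 7.1 gives
$$\phi'\simeq\bar r\kappa\phi'\simeq\bar rg_\#\kappa\phi\simeq\phi .\qquad∎$$

## 8. Proof of Theorem C

The T-duality transformation of a triple is of Fourier type.

Conversely, let $\Phi$ be of Fourier type over $x_0$. Put $C=E\times_X\hat E$, with projections $p,\hat p$, and let $\tau=\hat p^*\hat G-p^*G$.

The vertical tangent bundle of $E$ is trivial. So fibrewise Atiyah duality [ABG2] gives $\pi_*\simeq\Sigma^{-n}\pi_\sharp$, where $\pi_\sharp$ is the left adjoint of $\pi^*$. By adjunction and base change, $k\mapsto\hat p_!(k\cdot p^*(-))$ is a bijection from $K^0(C,\tau)$ to the homotopy classes of morphisms $\mathcal K(E,G)\to\Sigma^{-n}\mathcal K(\hat E,\hat G)$. It is compatible with restriction to fibres.

Let $k$ correspond to $\Phi$. Over $x_0$ both modules are free, so a morphism is determined by its effect on homotopy groups. Thus $k$ restricts over $x_0$ to the Poincaré line bundle.

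Let $\mathcal T\to C$ be the fibration of trivialisations of $\tau$, with fibre $K(\mathbb Z,2)$. It maps to the fibration $\Omega^\infty KU^\tau$ over $C$. Let $\mathcal Q$ be the subfibration formed by the components it meets. On fibres, $\mathcal T\to\mathcal Q$ is the map $BU(1)\to\{1\}\times BU$, which is an isomorphism on $\pi_j$ for $j\le2$. So the fibrewise second Postnikov section gives a homotopy retraction $\det\colon\mathcal Q\to\mathcal T$ over $C$.

Since $C$ is connected and $k$ has rank one over $x_0$, the class $k$ is a section of $\mathcal Q$. Then $\det k$ is an isomorphism $p^*G\cong\hat p^*\hat G$. It satisfies the Poincaré condition over $x_0$, and hence over every point of the connected space $X$. So the pairs are T-dual. ∎

## 9. Proof of Theorem D

### The extra circle is necessary

Let $m=p_1\cdots p_r$ be a product of distinct primes congruent to $3$ modulo $4$. Let $X$ be a wedge of $n$ Moore spaces $S^1\cup_mD^2$. Then $H^2(X)=(\mathbb Z/m)^n$, with basis $a_1,\dots,a_n$.

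Since $X$ has dimension two, $[X,Y]=H^2(X;\pi_2Y)$ for every simply connected $Y$. For each of the $2^r$ elements $\lambda\in\mathbb Z/m$ with $\lambda^2=1$, define $f_\lambda\in[X,R_n]$ by
$$c(f_\lambda)=\lambda a_1e_1+a_2e_2+\dots+a_ne_n .$$
The flux of $P(f_\lambda)$ is zero, because its leading term and $H^3(X)$ both vanish.

*These pairs are K-equivalent.* Let $\kappa\colon R_n\to B(M)$ classify $\mathcal K(\mathbf E,\mathbf G)$. Lemma 5.1 gives $(\kappa_*v)^2=q(v)\,\mathrm{id}_S$. So $S$ is a graded module of rank $2^n$ over the Clifford algebra of $V_n$.

This algebra is $\mathrm{End}(\Lambda^*\mathbb Z^n)$, with the $e_i$ acting by exterior multiplication and the $\hat e_i$ by contraction. By Morita equivalence, $S\cong\Lambda^*\mathbb Z^n$. The common kernel of the $\hat e_i$ is graded, has rank one and generates $S$. So this isomorphism preserves or reverses parity.

Let $\bar g$ be the automorphism of $S/m$ induced by $\mathrm{diag}(\lambda,1,\dots,1)$. On each of $S_0/m$ and $S_1/m$ its determinant is $\lambda^{2^{n-2}}$, which is $1$ because $n\ge3$. Reduction $SL_N(\mathbb Z)\to SL_N(\mathbb Z/m)$ is surjective, so $\bar g$ lifts to some $g\in\pi_0\mathrm{Aut}(M)$.

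Conjugation by $g$ carries $\kappa_*c(f_1)$ to $\kappa_*c(f_\lambda)$. Hence $g_\#\kappa f_1\simeq\kappa f_\lambda$, and $P(f_1)$ and $P(f_\lambda)$ are K-equivalent.

*They lie in at least $2^{r-1}$ orbits.* For odd $p$, the spinor norm is the homomorphism $O(V_n/p)\to\mathbb F_p^\times/(\mathbb F_p^\times)^2$ that sends the reflection in $v$ to $q(v)$ [Ca, Ch. 10]. It is trivial on elements of odd order.

Let $\delta_\nu$ multiply $e_1$ by $\nu$ and $\hat e_1$ by $\nu^{-1}$. It is the product of the reflections in $\nu e_1+\hat e_1$ and $e_1+\hat e_1$, so it has norm $\nu$. The swap $\sigma$ is the reflection in $e_n-\hat e_n$, so it has norm $-1$.

The norms modulo $p_1,\dots,p_r$ define a homomorphism $\Theta\colon O(V_n)\to\{\pm1\}^r$. By (3.1), $O(V_n)$ is generated by elementary matrices, $\delta_{-1}$ and $\sigma$. Elementary matrices have odd order modulo each $p_j$, and $-1$ is a nonsquare modulo each $p_j$. So the image of $\Theta$ lies in the diagonal.

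Suppose $\gamma f_\mu=f_\lambda$, and put $\nu=\lambda\mu$. Modulo $p_j$, the isometry $\delta_\nu^{-1}\gamma$ fixes every $e_i$. It therefore also acts trivially on the quotient by their span, so its order divides $p_j$. Thus $\Theta(\gamma)=(\nu\bmod p_j)_j\in\{\pm1\}^r$. This is diagonal only if $\lambda=\pm\mu$. Proposition 4.1 now gives part (1).

### Dualisability is necessary

Let $X$ be a wedge of three circles, with basis $a_1,a_2,a_3$ of $H^1(X)$. Put $E=X\times T^3$ and
$$G=a_1y_2y_3+a_2y_3y_1+a_3y_1y_2 .$$
Neither $(E,G)$ nor $(E,-G)$ is dualisable, even after multiplying by a torus, since $\mathcal F^2H^3=0$ over a graph.

On $K^*(T^3)=\Lambda^*\mathbb Z^3$, the three monodromy operators for $G$ are multiplication by elements $1+\omega_i$, where the $\omega_i$ form a basis of $\Lambda^2\mathbb Z^3$. For $-G$ they are multiplication by $1-\omega_i$. The automorphism that is $+1$ in degrees $0,1$ and $-1$ in degrees $2,3$ conjugates the first family to the second.

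Over a graph, a parametrised module with fibre $M$ is determined by its monodromy in $\pi_0\mathrm{Aut}(M)$. So $(E,G)\times T^k$ and $(E,-G)\times T^k$ are K-equivalent for every $k\ge0$.

All principal torus bundles over $X$ are trivial. In a circle move, both circle bundles over $Y$ are therefore trivial. By (F4), both fluxes are pulled back from $Y$. They agree on the fibre product, so the move does not change the isomorphism class of the pair.

A T-equivalence would therefore give an automorphism of $H^1(T^{3+k})$ that sends $y_i\wedge y_j$ to $-y_i\wedge y_j$ for all $i<j\le3$. Such an automorphism preserves the three coordinate planes, and hence the three axes. So it sends $y_i$ to $\lambda_iy_i$ with $\lambda_i\in\mathbb Z$ and $\lambda_i\lambda_j=-1$ for $i\ne j$. Multiplying the three equations gives $(\lambda_1\lambda_2\lambda_3)^2=-1$, which is impossible.

The pairs $(E,\pm G)\times T^{n-3}$ thus prove part (2). ∎
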